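\documentclass[letterpaper,10pt,journal,twoside]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal length bounds from coordinate-wise decrease of energy functions,\\ and applications to platoons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study trajectories in which no coordinate ever moves uphill for a given energy function. For every positive semi-definite quadratic energy, we show that they have finite length up to a motion inside the kernel. This motion is absent if coordinates rest whenever their partial derivative vanishes. We determine the exact worst-case length in terms of the rank and of the smallest nonzero normalized principal minor, and settle two questions of Hendrickx, Gerencs\'er and Fidan. Finite length extends to smooth strongly convex functions composed with a linear map, but fails for convex polynomials of degree four. As an application, we bound the total distance traveled by a platoon with deadzone control, uniformly in the gains and disturbances.
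\end{abstract}

\begin{IEEEkeywords}
Lyapunov methods; Multi-agent systems; Projection methods
\end{IEEEkeywords}

\section{Introduction}

Let $V:\RR^n\to\RR$ be an energy function. We are interested in trajectories, that is, locally absolutely continuous maps $x:\RR_+\to\RR^n$, for which
\begin{equation}\label{eq:sign}
\dot x_i\,\partial_iV(x)\le 0,\qquad i=1,\dots,n,
\end{equation}
at almost every time. No dynamics is prescribed: the coordinates may move in any order, together or separately, and at any speed. We will sometimes also require that, almost everywhere,
\begin{equation}\label{eq:rest}
\partial_iV(x)=0\ \Rightarrow\ \dot x_i=0,\qquad i=1,\dots,n.
\end{equation}
Both conditions hold for the deadzone controllers of Section~\ref{sec:platoon}.

Hendrickx, Gerencs\'er and Fidan \cite{HGF} proved that \eqref{eq:sign} forces convergence when $V=\frac12x^TAx$ with $A$ positive definite. For a semi-definite $A$ whose nonzero kernel vectors have no zero entry, they showed that $x$ converges or accumulates only in $\ker A$. They asked whether this hypothesis can be relaxed, and whether convergence can really fail. Hendrickx and Gerencs\'er \cite{HG} later treated smooth non-quadratic energies, for which $x$ converges to a point, to the minimum, or to a set where the Hessian has specific properties. These results describe where a trajectory accumulates. We will bound how far it travels.

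Related bounds exist in discrete time, since minimizing a quadratic along one coordinate amounts to projecting on a hyperplane. Bounded variation for products of matrices was studied in \cite{VEB}. G\"unt\"urk and Thao \cite{GT} proved that arbitrary sequences of relaxed projections on finitely many subspaces of $\RR^d$ have finite length, and this was extended to polyhedral cones in \cite{BT1}. For $n$ subspaces, the constant in \cite{GT} is an inverse angle raised to a power of order $n^2$. It also blows up as the steps become small, which is the regime of \eqref{eq:sign}. A second line of work shows that successive projections on affine subspaces stay bounded even if these do not intersect \cite{ADW,Mesh,BT2}; see \cite{AH} for explicit bounds for the related relaxation method. We connect the two problems by duality, and obtain the exact constant in both for hyperplanes. It depends on the Gram determinant that appears in Meany's inequality for products of projections \cite{Meany}.

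Section~\ref{sec:quad} proves this optimal bound for all positive semi-definite $A$. Section~\ref{sec:nonquad} establishes finite length for a class of non-quadratic energies, by a different argument, and shows where the property ends. Section~\ref{sec:platoon} turns to platoons.

\section{Finite length result}\label{sec:quad}

Let $V(x)=\frac12x^TAx$ with $A$ symmetric positive semi-definite. Up to a translation and a constant, this covers all quadratic functions that are bounded below. We assume $A_{ii}>0$ for all $i$: if $A_{ii}=0$, then $x_i$ does not appear in $V$ and is constant under \eqref{eq:rest}.

Let $d$ be the rank of $A$, and let $\Delta\in(0,1]$ be the smallest nonzero principal minor of the matrix with entries $A_{ij}/\sqrt{A_{ii}A_{jj}}$. The function
$$
\varphi(\nu)=\nu\Big(\frac{d-\nu}{d-1}\Big)^{d-1}\qquad(\varphi(\nu)=\nu\text{ if }d=1)
$$
is an increasing bijection of $[0,1]$, and $\varphi(\nu)\le e\nu$. We put $\lambda=\varphi^{-1}(\Delta)$, so that $\lambda\ge\Delta/e$. Length is measured by
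$$
\ell(x)=\sum_{i=1}^n\sqrt{A_{ii}}\int_0^\infty|\dot x_i(t)|\,dt,
$$
which is unaffected by a rescaling of the coordinates.

\begin{theorem}\label{thm:main}
Let $x$ be a trajectory satisfying \eqref{eq:sign}.
\begin{itemize}
\item[(a)] If $A$ is positive definite, or if \eqref{eq:rest} holds, then
\begin{equation}\label{eq:main}
\ell(x)^2\le\frac d\lambda\,x(0)^TAx(0)\le\frac{e\,d}{\Delta}\,x(0)^TAx(0).
\end{equation}
In particular, $x(t)$ converges.
\item[(b)] In all cases $x=\tilde x+w$, where $\tilde x(0)=x(0)$, $\tilde x$ satisfies \eqref{eq:main}, and $w(t)\in\ker A$ for all $t$. Moreover, $\dot w_i=0$ at almost every time at which $(Ax)_i\ne0$. In particular, $Ax(t)$ converges.
\item[(c)] For every $d\ge2$ and $\Delta\in(0,1]$, the first inequality in \eqref{eq:main} is an equality for some positive definite $A$ and some nonzero trajectory satisfying \eqref{eq:sign} and \eqref{eq:rest}.
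\end{itemize}
\end{theorem}
\medskip

Note that $n$ does not appear in the bound. The term $w$ cannot be dropped from (b), because every trajectory contained in $\ker A$ satisfies \eqref{eq:sign}.

\medskip
\begin{IEEEproof}
Write $A=B^TB$, where $B\in\RR^{d\times n}$ has rank $d$ and columns $b_1,\dots,b_n$. Let $z=Bx$, so that $(Ax)_i=b_i^Tz$. Given weights $c_i>0$, let $\pi_i^{\pm}$ be the orthogonal projections on the affine hyperplanes
$$
\{y\in\RR^d:\ b_i^Ty=\pm c_i\}.
$$
Let $K$ be the closure of the set of points obtained from $0$ by finitely many of these $2n$ projections, in any order. It contains $0$ and is invariant under each $\pi_i^\pm$. We first show that the support function of $K$ pays for the length, and then bound $K$.

\begin{lemma}\label{lem:dual}
Suppose that $K$ is bounded and that \eqref{eq:sign} holds. There is a measurable $v:\RR_+\to\RR^n$ such that, almost everywhere, $Bv=B\dot x$ and $v_i=\dot x_i$ whenever $b_i^Tz\ne0$, and
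\begin{equation}\label{eq:dual}
\sum_ic_i\int_0^\infty|v_i|\,dt\le\max_{y\in K}y^Tz(0).
\end{equation}
If $A$ is positive definite or \eqref{eq:rest} holds, then $v=\dot x$.
\end{lemma}
\begin{IEEEproof}
The function $\psi(t)=\max_{y\in K}y^Tz(t)$ is nonnegative and locally absolutely continuous. Fix $t>0$ at which $x$ and $\psi$ are differentiable and \eqref{eq:sign} holds, and let $F\subseteq K$ be the compact set of maximizers. For $y\in F$, the nonnegative function $s\mapsto\psi(s)-y^Tz(s)$ vanishes at $t$, so
\begin{equation}\label{eq:dpsi}
\dot\psi=y^T\dot z\qquad\text{for every }y\in F.
\end{equation}

Suppose first that $b_i^Tz\ne0$, and let $\sigma$ be its sign. For $y\in F$ we have $\pi_i^\sigma y\in K$, hence
$$
0\ge(\pi_i^\sigma y-y)^Tz=(\sigma c_i-b_i^Ty)\,b_i^Tz/\|b_i\|^2 .
$$
Thus $\sigma b_i^Ty\ge c_i$, and \eqref{eq:sign} gives
\begin{equation}\label{eq:active}
\dot x_i\,b_i^Ty\le-c_i|\dot x_i|\qquad\text{for every }y\in F.
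\end{equation}

It remains to treat $J=\{i:b_i^Tz=0,\ \dot x_i\ne0\}$. Select, by a fixed rule depending only on $J$, a subset $J'\subseteq J$ indexing a basis of the span of $\{b_i:i\in J\}$. Define $v$ by $v_i=\dot x_i$ outside $J$, $v_i=0$ on $J\setminus J'$, and
$$
\sum_{i\in J'}v_ib_i=\sum_{i\in J}\dot x_ib_i .
$$
Then $v$ is measurable in $t$ and $Bv=B\dot x$. If $A$ is positive definite then $J'=J$, and under \eqref{eq:rest} we have $J=\emptyset$. In both cases $v=\dot x$.

For $i\in J'$ choose $\sigma_i=\pm1$ with $\sigma_iv_i=-|v_i|$. By independence, there is $p\in\RR^d$ with $b_i^Tp=\sigma_ic_i$ for all $i\in J'$. Let $y$ be a point of $F$ closest to $p$. For $i\in J'$, the projection $\pi_i^{\sigma_i}$ moves points along $b_i\perp z$, so it maps $F$ to itself. It fixes $p$, and brings every point that it moves strictly closer to $p$. It must therefore fix $y$, so that $v_i\,b_i^Ty=-c_i|v_i|$. With this $y$, \eqref{eq:dpsi} and \eqref{eq:active} yield
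$$
\dot\psi=\sum_iv_i\,b_i^Ty\le-\sum_ic_i|v_i| ,
$$
and \eqref{eq:dual} follows by integration.
\end{IEEEproof}

\smallskip
The next lemma cuts a sequence of projections at the times where a span changes, in the spirit of the induction on the dimension in \cite{Mesh}. Doing so backwards from a point of maximal norm avoids any loss.

\begin{lemma}\label{lem:orbit}
If $c_i=\|b_i\|$ for all $i$, then $\|y\|^2\le d/\lambda$ for every $y\in K$.
\end{lemma}
\begin{IEEEproof}
Normalizing the $b_i$ does not change the hyperplanes, so assume $\|b_i\|=c_i=1$. Let $y_0=0$ and $y_t=\pi_{i_t}^{\pm}y_{t-1}$ for $t=1,\dots,m$, with arbitrary indices and signs. By stopping at a term of largest norm, we may assume that $\|y_t\|\le\|y_m\|$ for all $t$, and need only bound $y_m$.

Let $t_1>\dots>t_k$ be the times $t$ at which $b_{i_t}$ is not in the span of $\{b_{i_s}:t<s\le m\}$, and put $a_j=b_{i_{t_j}}$. The vectors $a_1,\dots,a_k$ are independent, so their Gram determinant is at least $\Delta$. Their span contains $y_m$, and all steps after time $t_j$ are parallel to $E_j=\operatorname{span}(a_1,\dots,a_{j-1})$.

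Fix $j$, and let $u$, $\hat u$ and $p$ be the orthogonal projections on $E_j$ of $y_m$, $y_{t_j}$ and $a_j$. Since $y_m-y_{t_j}\in E_j$, the two points have the same component in $E_j^\perp$. Hence $\|y_{t_j}\|\le\|y_m\|$ implies $\|\hat u\|\le\|u\|$, and so $|p^T\hat u|\le\|p\|\,\|u\|$. There is thus a multiple $p'$ of $u$ with $\|p'\|\le\|p\|$ and $p'^Tu=p^T\hat u$. The vector $a_j'=a_j-p+p'$ satisfies
$$
\|a_j'\|\le1,\qquad a_j'-a_j\in E_j,\qquad a_j'^Ty_m=a_j^Ty_{t_j}=\pm1 .
$$
By the middle property, the $a_j'$ have the same span and the same Gram determinant as the $a_j$.

Let $C$ be the $d\times d$ matrix whose columns are $a_1',\dots,a_k'$ followed by an orthonormal basis of their orthogonal complement. Then $M=CC^T$ satisfies
$$
\tr M\le d,\qquad\det M\ge\Delta,\qquad y_m^TMy_m=k\le d .
$$
Let $\nu\le1$ be the smallest eigenvalue of $M$. The arithmetic-geometric mean inequality for the other eigenvalues gives $\Delta\le\det M\le\varphi(\nu)$. Hence $\nu\ge\lambda$, and $\lambda\|y_m\|^2\le y_m^TMy_m\le d$.
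\end{IEEEproof}

\smallskip
Take $c_i=\|b_i\|=\sqrt{A_{ii}}$. By Lemma~\ref{lem:orbit}, the right-hand side of \eqref{eq:dual} is at most $\sqrt{d/\lambda}\,\|z(0)\|$, and $\|z(0)\|^2=x(0)^TAx(0)$. Claims (a) and (b) follow from Lemma~\ref{lem:dual} with $\tilde x(t)=x(0)+\int_0^tv$.

For (c), let $n=d$, let $\one$ be the all-ones vector, and set
$$
A=\frac{d-\lambda}{d-1}\Big(I-\frac1d\one\one^T\Big)+\frac\lambda d\one\one^T .
$$
This matrix is positive definite with unit diagonal, so its smallest principal minor is $\det A=\varphi(\lambda)=\Delta$. As $A\one=\lambda\one$, the trajectory $x(t)=e^{-t}\one$ satisfies \eqref{eq:sign} and \eqref{eq:rest}. It has $\ell(x)=d$ and $x(0)^TAx(0)=\lambda d$, which gives equality.
\end{IEEEproof}

\smallskip
The theorem also applies in discrete time. Let $z_{k+1}$ be any point on the segment from $z_k$ to its projection on one of the hyperplanes $b_i^\perp$. Such a step is a motion of $x_i$ satisfying \eqref{eq:sign} and \eqref{eq:rest}, so
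$$
\textstyle\sum_k\|z_{k+1}-z_k\|\le\sqrt{d/\lambda}\,\|z_0\| .
$$
In the example of (c), every such sequence from $B\one$ to $0$ has length at least $d$. This is therefore the optimal form, in terms of $d$ and $\Delta$, of the length bound of \cite{GT} for hyperplanes without over-relaxation. By \eqref{eq:dual}, the same example shows that Lemma~\ref{lem:orbit} is an optimal form of the boundedness theorem of \cite{ADW}.

We can now answer the two questions of \cite{HGF}. Convergence can fail under \eqref{eq:sign} for every singular $A$, as noted above, and never fails once \eqref{eq:rest} is added. The hypothesis on the kernel can be relaxed exactly to the following one, which reduces to that of \cite{HGF} when $d=n-1$.

\begin{corollary}\label{cor:kernel}
The following are equivalent.
\begin{itemize}
\item[(i)] Every nonzero vector of $\ker A$ has more than $d$ nonzero entries.
\item[(ii)] Every trajectory satisfying \eqref{eq:sign} has finite length, or enters $\ker A$ in finite time and stays there.
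\item[(iii)] Every trajectory satisfying \eqref{eq:sign} converges, or has all its accumulation points in $\ker A$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Assume (i), which says that any $d$ of the $b_i$ are independent. If $z$ vanishes at some time, it remains $0$ because $V$ is non-increasing. Otherwise $Ax=B^Tz$ always has fewer than $d$ zero entries. By Theorem~\ref{thm:main}(b), $\dot w\in\ker A$ is supported on these entries, so $\dot w=0$ and $x=\tilde x$. This proves (ii), which implies (iii).

If (i) fails, take $u\in\ker A\setminus\{0\}$ with at most $d$ nonzero entries. The corresponding $b_i$ are dependent, hence all orthogonal to some $Bx^0\ne0$. Then $x(t)=x^0+u\sin t$ satisfies \eqref{eq:sign} and violates (iii).
\end{IEEEproof}

\subsection*{The special case of graph Laplacians}

Let $A=L$ be the Laplacian of a connected weighted undirected graph on $n\ge2$ nodes. Theorem~4 in the arXiv version of \cite{HGF} asserts convergence from \eqref{eq:sign} alone. A condition such as \eqref{eq:rest} has to be added to it, since $x(t)=t\one$ satisfies \eqref{eq:sign}. With this addition, Lemma~\ref{lem:dual} gives a bound that is polynomial in $n$ for unweighted graphs.

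Consider the random walk with transition probabilities $P_{ij}=-L_{ij}/L_{ii}$ for $j\ne i$, and $P_{ii}=0$. Let $h_{ij}$ be the expected time that it needs to reach $j$ from $i$, and let $h^*=\max_{i,j}h_{ij}$.

\begin{theorem}\label{thm:lap}
If $x$ satisfies \eqref{eq:sign} and \eqref{eq:rest} for $V=\frac12x^TLx$, then
$$
\sum_iL_{ii}\int_0^\infty|\dot x_i|\,dt\le h^*\|Lx(0)\|_1 .
$$
\end{theorem}
\begin{IEEEproof}
We use the symmetrized hitting times introduced in \cite{CTW} to bound meeting times of random walks. We have $h_{jj}=0$, and $h_{ij}=1+\sum_kP_{ik}h_{kj}$ for $i\ne j$. Hence the $i$th entry of $Lh_{:,j}$ is $L_{ii}$ for $i\ne j$. The $j$th entry is $L_{jj}-\tr L$, because the entries sum to $0$. It follows that
$$
h_{:,i}^TLh_{:,j}=(m_i-h_{ji})\tr L,\qquad m_i:=\frac{\sum_kL_{kk}h_{ki}}{\tr L}.
$$
The left-hand side is symmetric in $i,j$, and $0\le m_i\le h^*$. So $\phi_{ij}=h_{ij}-m_j+h^*$ is symmetric, lies in $[0,2h^*]$, and satisfies $\phi_{ij}=1+\sum_kP_{ik}\phi_{kj}$ for $i\ne j$.

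Take $c_i=L_{ii}$. On a point $y=Bu$, the projection $\pi_i^\pm$ acts by replacing $u_i$ with $u_i'=\sum_kP_{ik}u_k\pm1$. This preserves the system of inequalities $|u_k-u_j|\le\phi_{kj}$, since for $j\ne i$,
$$
\textstyle|u_i'-u_j|\le1+\sum_kP_{ik}\phi_{kj}=\phi_{ij}=\phi_{ji}.
$$
The system holds at $u=0$, and $B\one=0$. Every $y\in K$ can thus be written as $Bu$ with $\|u\|_\infty\le h^*$. Then $y^Tz(0)=u^TLx(0)\le h^*\|Lx(0)\|_1$, and Lemma~\ref{lem:dual} applies.
\end{IEEEproof}

\section{Extension to non-quadratic energy functions}\label{sec:nonquad}

Let now $V(x)=f(Bx)$, where $f:\RR^d\to\RR$ is $\mu$-strongly convex with a $\kappa\mu$-Lipschitz gradient. After restricting $f$ to the range of $B$, discarding zero columns and rescaling the coordinates, we may assume that $B$ has rank $d$ and unit columns $b_i$. Call \emph{flat} a subspace spanned by some of the columns, including $\{0\}$. Let $\theta\in(0,1]$ be the smallest distance between a column and a flat that does not contain it. For a strongly convex $V$ one can take $B=I$, and then $\theta=1$.

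\begin{theorem}\label{thm:convex}
Let $x$ satisfy \eqref{eq:sign}, and let $R^2=2(V(x(0))-\min V)/\mu$. Then
\begin{equation}\label{eq:convex}
\int_0^\infty\!\sum_{i:\,\partial_iV(x)\ne0}|\dot x_i|\,dt\le\frac3\theta\Big(\frac{4\sqrt\kappa}{\theta}\Big)^{d-1}R ,
\end{equation}
and $Bx$ has finite length. In particular, $x$ has finite length and converges if \eqref{eq:rest} holds or if $V$ is strongly convex.
\end{theorem}
\medskip

The duality of Section~\ref{sec:quad} relies on linearity, so we construct a Lyapunov function directly. It puts geometric weights on ordered quantities, a device also found in \cite{VW}.

\medskip
\begin{IEEEproof}
Scale $f$ so that $\mu=1$. Put $z=Bx$ and $g=\nabla f(z)$, so that $\partial_iV=b_i^Tg$, and let $\beta=4\sqrt\kappa/\theta\ge4$. For a flat $H$, let $z_H$ minimize $f$ on $z+H$, and define
$$
g_H=\nabla f(z_H)\in H^\perp,\qquad r_H(z)=\sqrt{2(f(z)-f(z_H))}.
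$$
We use two standard inequalities \cite[Sec.~2.1]{Nest}. Strong convexity on $z+H$ gives $r_H\le\|P_Hg\|$, where $P_H$ is the orthogonal projection on $H$. Convexity and smoothness give
$$
\|g-g_H\|^2\le2\kappa\big(f(z)-f(z_H)-g_H^T(z-z_H)\big)=\kappa r_H^2 .
$$
The partial minimum $z\mapsto f(z_H)$ is convex and differentiable with gradient $g_H$. So $\nabla r_H=(g-g_H)/r_H$ where $r_H>0$, and we set $\nabla r_H=0$ elsewhere. It follows that $r_H$ is Lipschitz with $\|\nabla r_H\|\le\sqrt\kappa$. For $b_i\in H$, we have $b_i^T\nabla r_H=\partial_iV/r_H$ if $r_H>0$, and $\partial_iV=0$ if $r_H=0$.

If $b_i\notin H$ and $H'=H+\RR b_i$, then $r_{H'}(z)^2=r_H(z)^2+r_{H'}(z_H)^2$. Since $g_H\perp H$,
$$
r_{H'}(z_H)\le\|P_{H'}g_H\|\le\frac{|b_i^Tg_H|}\theta\le\frac{|\partial_iV|+\sqrt\kappa\,r_H}\theta .
$$
As $1+\beta/4\le\beta/2$, we obtain
\begin{equation}\label{eq:grow}
r_{H'}\le|\partial_iV|/\theta+\beta r_H/2 .
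\end{equation}

For $k=0,\dots,d$, define
$$
\rho_k=\min_{\dim H\ge k}\beta^{-\dim H}r_H,\qquad\Phi=\sum_{k=1}^d\beta^{2k}\rho_k ,
$$
where the minimum is over flats. Note that $0=\rho_0\le\rho_1\le\dots\le\rho_d$. Fix a time $t>0$ at which \eqref{eq:sign} holds and at which $x$, all $r_H(z(t))$ and all $\rho_k(z(t))$ are differentiable. Starting with $H_0=\{0\}$, choose flats $H_k$ attaining $\rho_k$, with $H_{k+1}=H_k$ whenever $\dim H_k>k$. Then $\dot\rho_k=\beta^{-\dim H_k}\dot r_{H_k}$. Also $\dot r_H=\dot z^T\nabla r_H$, including when $r_H=0$, as $t$ is then a minimum. Therefore
$$
\dot\Phi=\sum_i\dot x_i\sum_{l=1}^d\tau_{il},\qquad\tau_{il}=\beta^{2l-\dim H_l}\,b_i^T\nabla r_{H_l},
$$
and $|\tau_{il}|\le\sqrt\kappa\,\beta^l$.

Fix $i$, and let $k<d$ be the largest index with $b_i\notin H_k$. Since $H_{k+1}\ne H_k$, we have $\dim H_k=k$. The flat $H'=H_k+\RR b_i$ competes in the definitions of both $\rho_k$ and $\rho_{k+1}$. The first fact gives $r_{H_k}\le r_{H'}/\beta$, so $r_{H'}\le2|\partial_iV|/\theta$ by \eqref{eq:grow}. The second then gives
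\begin{equation}\label{eq:rho}
\rho_{k+1}\le2\beta^{-k-1}|\partial_iV|/\theta .
\end{equation}

If $\partial_iV=0$, all $\tau_{il}$ vanish: for $l\le k$ because $\rho_l=0$ by \eqref{eq:rho}, and for $l>k$ because $b_i\in H_l$. Suppose next that $\partial_iV>0$. Then $\tau_{il}>0$ for all $l>k$. For $m=\dim H_{k+1}>k$ we have $H_m=H_{k+1}$ and $r_{H_m}=\beta^m\rho_{k+1}$, so by \eqref{eq:rho}
$$
\tau_{im}=\partial_iV/\rho_{k+1}\ge2\sqrt\kappa\,\beta^k .
$$
On the other hand, $\sum_{l\le k}|\tau_{il}|\le2\sqrt\kappa\,(\beta^k-1)$. Hence $\sum_l\tau_{il}\ge2\sqrt\kappa$. The case $\partial_iV<0$ is symmetric, and \eqref{eq:sign} yields
$$
\dot\Phi\le-2\sqrt\kappa\sum_{i:\,\partial_iV\ne0}|\dot x_i| .
$$
Now $\Phi\ge0$, and initially $\rho_k\le\beta^{-d}R$, so that $\Phi\le\frac{16}{15}\beta^dR$. Integration proves \eqref{eq:convex}.

Finally, $g(t)$ is locally absolutely continuous, so $b_i^T\dot g=0$ almost everywhere on $\{t:b_i^Tg=0\}$. Strong convexity and $\|\dot g\|\le\kappa\|\dot z\|$ then give, almost everywhere,
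$$
\|\dot z\|^2\le\dot g^T\dot z\le\kappa\|\dot z\|\sum_{i:\,\partial_iV\ne0}|\dot x_i| .
$$
Thus $z$ has finite length. If $V$ is strongly convex, $B$ is invertible and the same holds for $x$.
\end{IEEEproof}

\smallskip
The finite length conclusions also hold if $f$ is only $C^2$, has a positive definite Hessian everywhere, and attains its minimum. Indeed, $z$ then stays in a ball $\|z\|\le a$, and $f$ can be replaced by $\chi f+N\max(\|z\|-a,0)^2$. Here $\chi$ is smooth, compactly supported and equal to $1$ on $\|z\|\le2a$, and $N$ is large.

The theorem also covers a version of the cone conditions suggested in \cite{HGF}. Let $V$ be strongly convex with a Lipschitz gradient, and take finitely many polyhedral cones. Suppose that at almost every time, $-\dot x$ lies in one of them and $\nabla V(x)$ in its dual cone. Collect all generators as the columns of $B$. By Carath\'eodory's theorem, $-\dot x$ is a nonnegative combination of independent generators of the current cone. Choosing the first suitable set in a fixed list gives $x=x(0)+B\xi$ for a trajectory $\xi$ satisfying \eqref{eq:sign} for $\xi\mapsto V(x(0)+B\xi)$. Hence $x$ has finite length.

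\subsection*{Two limitations}

The exponential factor in \eqref{eq:convex} is unavoidable, even for quadratic functions. For the same reason, $1/\Delta$ cannot be replaced in \eqref{eq:main} by a polynomial in $n$ and the condition number.

\begin{proposition}\label{prop:exp}
For all $n\ge1$ and $\kappa\ge256$, there are a matrix $A$ with spectrum in $[\mu,\kappa\mu]$, $\mu=1/16$, and a trajectory satisfying \eqref{eq:sign} and \eqref{eq:rest} for $V=\frac12x^TAx$, such that $R>0$ and
$$
\sum_i\int_0^\infty|\dot x_i|\,dt\ge\frac14\Big(\frac{\sqrt\kappa}{16}\Big)^{\lfloor(n-1)/2\rfloor}R .
$$
\end{proposition}
\begin{IEEEproof}
Let $s=\sqrt\kappa/16$ and $S=\operatorname{diag}(1,s,1,s,\dots)$. Let $E$ and $E'$ have ones in the positions $(k,k+1)$ with $k$ odd and even respectively, and zeros elsewhere. Put $U=(I+E)S(I+E')$ and $A=U^TU$. Since $(I+E)^{-1}=I-E$, and likewise for $E'$, the singular values of $U$ lie in $[1/4,4s]$, as required. Moreover $U$ is upper triangular, with $U_{kk}=S_{kk}$ and $U_{k,k+1}=s$.

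Write $z=Ux$ and $q_k=\prod_{j<k}(s/U_{jj})=s^{\lfloor k/2\rfloor}$. We claim that from any point there is a motion $\mathcal M_k$ of $x_1,\dots,x_k$, satisfying \eqref{eq:sign} and \eqref{eq:rest}, that brings $z_1,\dots,z_k$ to $0$ and has length at least $q_k|z_k|/U_{kk}$. For $k=1$, minimize $V$ over $x_1$. For $k>1$, first apply $\mathcal M_{k-1}$, which leaves $z_k$ unchanged and makes $(Ax)_k=U_{kk}z_k$. Then repeat the following round indefinitely.

Minimize $V$ over $x_k$. This changes $x_k$ by $h=-U_{kk}z_k/A_{kk}$, multiplies $z_k$ by $1-U_{kk}^2/A_{kk}\in[0,1)$, and makes $z_{k-1}=sh$. Then apply $\mathcal M_{k-1}$, whose length is at least $q_{k-1}s|h|/U_{k-1,k-1}=q_k|h|$.

The values $|h|$ sum to $|z_k|/U_{kk}$, with the initial $z_k$. The total length is finite by Theorem~\ref{thm:main}, applied to any finite number of rounds. Run at unit speed, the motion thus ends in finite time, which proves the claim. It remains to apply $\mathcal M_n$ from $z=(0,\dots,0,1)^T$, where $R=4$.
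\end{IEEEproof}

\smallskip
Convexity alone cannot be enough for convergence, in view of the smooth counterexamples for coordinate descent in \cite{BP}. One might still hope for a positive result for convex polynomials. Those of degree at most three are quadratic, so Theorem~\ref{thm:main} covers them if they are bounded below. The result fails in the next degree, even when the Hessian is singular at only one point.

\begin{proposition}\label{prop:quartic}
The polynomial on $\RR^3$
$$
V(x)=\|x\|^4+x_1^2+x_2^2-x_3(x_1^2-x_2^2)
$$
is convex and minimal at $0$, with a positive definite Hessian at every $x\ne0$. It admits a trajectory of infinite length satisfying \eqref{eq:sign} and \eqref{eq:rest}. The convex polynomial $V(x_1,x_2,x_3-x_4)$ on $\RR^4$ admits such a trajectory with $\|x(t)\|\to\infty$.
\end{proposition}
\begin{IEEEproof}
For $h\in\RR^3$, let $p=\|(x_1,x_2)\|$ and $q=\|(h_1,h_2)\|$. Then
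\begin{align*}
h^T\nabla^2V(x)h&\ge4\|x\|^2\|h\|^2+2q^2-2|x_3|q^2-4pq|h_3|\\
&\ge(2p|h_3|-q)^2+(1-2|x_3|+4x_3^2)\,q^2 .
\end{align*}
The second bound is positive if $q>0$, and the first equals $4\|x\|^2h_3^2$ if $q=0$. Together with $\nabla V(0)=0$, this proves the first statement.

For $k=1,2,\dots$, go from $(\frac1k,\frac1k,0)$ to $(\frac1{k+1},\frac1{k+1},0)$ in four legs of unit duration: lower $x_2$ to $\frac1{k+1}$, raise $x_3$ to $\frac1{12k}$, lower $x_1$ to $\frac1{k+1}$, and lower $x_3$ to $0$. The derivatives $\partial_1V=x_1(4\|x\|^2+2-2x_3)$ and $\partial_2V=x_2(4\|x\|^2+2+2x_3)$ are positive throughout. The derivative $\partial_3V=4x_3\|x\|^2-(x_1^2-x_2^2)$ is positive inside the fourth leg, where $x_1=x_2$. It is negative on the second leg, where
$$
4x_3\|x\|^2\le\frac{2+1/144}{3k^3}<\frac3{4k^3}\le\frac{2k+1}{k^2(k+1)^2}=x_1^2-x_2^2 .
$$
So \eqref{eq:sign} and \eqref{eq:rest} hold, and the variation of $x_3$ is $\sum_k\frac1{6k}=\infty$. In $\RR^4$, perform each fourth leg by raising $x_4$ instead of lowering $x_3$. Both coordinates then tend to infinity.
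\end{IEEEproof}

\section{Application to platoons with noisy measurements}\label{sec:platoon}

\subsection{Problem and control law}

We take the setting of \cite{HGF}. Agents with positions $x_i\in\RR$ are linked by a connected unweighted graph with Laplacian $L$, and should reach the formation $p\in\RR^n$ up to a translation. Agent $i$ measures $x_j-x_i$ for each neighbor $j$, with an error $\xi_{ji}(t)$ satisfying $|\xi_{ji}|\le\bar\xi$. It applies
\begin{equation}\label{eq:law}
\dot x_i=k_i(t)\,T_i\Big(\sum_{j\sim i}\big(x_j-x_i+\xi_{ji}-(p_j-p_i)\big)\Big),
\end{equation}
where $T_i$ is nondecreasing and vanishes on $[-L_{ii}\bar\xi,L_{ii}\bar\xi]$. We allow arbitrary gains $k_i(t)\ge0$, so that agents may pause.

\subsection{Distance traveled}

The law \eqref{eq:law} was designed in \cite{HGF} to make the positions converge. It also limits the total motion, independently of the gains, the functions $T_i$ and the disturbances.

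\begin{theorem}
Every locally absolutely continuous solution of \eqref{eq:law} satisfies
$$
\sum_iL_{ii}\int_0^\infty|\dot x_i|\,dt\le h^*\|L(x(0)-p)\|_1 .
$$
For the chain graph, $h^*=(n-1)^2$.
\end{theorem}
\begin{IEEEproof}
With $y=x-p$, the argument of $T_i$ differs from $-(Ly)_i$ by at most $L_{ii}\bar\xi$. So $\dot y_i>0$ requires $(Ly)_i<0$, and $\dot y_i<0$ requires $(Ly)_i>0$. These are conditions \eqref{eq:sign} and \eqref{eq:rest}, and Theorem~\ref{thm:lap} applies. The largest hitting time of the chain is the one between its two ends, which is $(n-1)^2$.
\end{IEEEproof}

\smallskip
Since \eqref{eq:rest} holds here, the convergence of platoons claimed in \cite{HGF} is not affected by our remark on Laplacians. The order $n^2$ cannot be improved. If $y_i(0)=i$, then $\|Ly(0)\|_1=2$, while reaching the formation takes a total distance of at least $\lfloor n^2/4\rfloor$.

The same argument applies whenever each agent passes an estimate of $-\partial_iV$ through a deadzone that covers the estimation error. Theorem~\ref{thm:main} then handles any quadratic objective that is bounded below. An example is the equal spacing objective $\sum_i(x_{i-1}-2x_i+x_{i+1})^2$, whose two-dimensional kernel is excluded in \cite{HGF}. Theorem~\ref{thm:convex} handles smooth strongly convex penalties on the spacing errors.

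\section{Conclusion}

For positive semi-definite quadratic energies, coordinate-wise decrease bounds the length of a trajectory up to a motion in the kernel, and we have found the exact bound for each rank and each value of $\Delta$. Finite length persists for smooth strongly convex functions of a linear image of the state, and is lost for convex quartics.

Two questions remain open. For strongly convex energies in dimension $n$, we have shown only that the optimal exponent of $\kappa$ lies between $\frac12\lfloor\frac{n-1}2\rfloor$ and $\frac{n-1}2$. We have also not considered nonconvex energies, for which it would be interesting to know when the convergence results of \cite{HG} can be strengthened to finite length.

\end{document}
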